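\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notn}[lem]{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\Pf}{\operatorname{Pf}}

\title[Symbol length over iterated Laurent series fields]{Dimension and
symbol length of quadratic forms over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be an $n$-dimensional quadratic form in $I^d$, $d \geq 4$, over a
field of iterated complex Laurent series. We show that the symbol length of
$q$ is at most $n^{d/2 + o(1)}$ for $d$ odd, and at most
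$n^{(d+1)/2 - 1/(2d-2) + o(1)}$ for $d$ even, whatever the number of
variables. The bound in the literature is $O(n^{d-1})$. This is a partial
answer to a question of Huang, Ofek and Reichstein: we do not determine the
exact rate of growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic not $2$, and let $I(F)$ be the
fundamental ideal of its Witt ring. Every element $q$ of $I^d(F)$ is a signed
sum of $d$-fold Pfister forms. The least number of terms is the Pfister number
$\Pf_d(q)$. If equality is required only modulo $I^{d+1}(F)$, the least number
of terms is the symbol length $\lambda_d(q)$. How large can these numbers be
for a form of dimension $n$? Brosnan, Reichstein and Vistoli \cite{BRV} showed
that $\Pf_3$ can be exponential in $n$, and raised the problem of its
boundedness for $d \geq 4$.

Parimala, Suresh and Tignol \cite{PST} studied Pfister numbers by way of the
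fields
\[K_m = \C((t_1))\cdots((t_m)),\]
whose Witt rings are group algebras. Over these fields the growth is
polynomial, uniformly in $m$. Raczek \cite{Rac} proved that
$\Pf_3(q) \leq n^2/8$, and Lorenz \cite[Theorem~7.6]{Lor} that
$\Pf_d(q) = O(n^{d-1})$ for each fixed $d \geq 3$. In the other direction,
Huang, Ofek and Reichstein \cite{HOR} recently showed that there are forms
with Pfister number at least a constant multiple of $n^2/\log n$. They also
introduced the function
\[s_d(n) = \max\{\lambda_d(q) \mid m \geq 1,\ q \in I^d(K_m),\
\dim q \leq n\},\]
and asked for its rate of growth, together with that of the Pfister numbers
\cite[Section~5]{HOR}. The upper bound recorded there is
$s_d(n) = O(n^{d-1})$, which comes from Lorenz's theorem.

\smallskip

In this paper we lower this exponent for every $d \geq 4$, and roughly halve
it for large $d$. This falls short of settling the question: we prove no
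matching lower bound for $s_d(n)$, and nothing new about Pfister numbers. The
method is to sort the monomials in the class of $q$ according to the way their
indices branch in a binary tree. Such dyadic decompositions are a standard
device in analysis, going back to Rademacher and Menshov. Here they are useful
because a binary tree with $d$ leaves has at most $d/2$ lowest branch points.

\section{Overview and general remarks}

We state the results and indicate their limits. Logarithms are to base $2$.

\subsection*{Symbol length}

The main estimate involves both the dimension of the form and the number of
independent square classes among its coefficients.

\begin{thm*}[\ref{main}]
For each $d \geq 4$ there is a constant $C_d$ with the following property.
Let $q = \langle a_1, \ldots, a_n \rangle \in I^d(K_m)$, and suppose that the
$a_i$ generate a subgroup of rank at most $r$ in $K_m^\times/K_m^{\times 2}$,
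where $r \geq 1$. Then
\[\lambda_d(q) \leq C_d \, r^{\frac d2} \, n^{\frac{d-2}{2d-2}}
(\log 2r)^{d-1}.\]
If $d$ is odd, then also
\[\lambda_d(q) \leq C_d \, r^{\frac{d-1}2} \, n^{\frac 12} (\log 2r)^{d-1}.\]
\end{thm*}

\begin{cor*}[\ref{growth}]
For fixed $d \geq 4$ we have
$s_d(n) = O\big(n^{\kappa_d} (\log 2n)^{d-1}\big)$, where
\[\kappa_d = \frac d2 \ \text{ for $d$ odd}, \qquad
\kappa_d = \frac{d+1}2 - \frac 1{2d-2} \ \text{ for $d$ even}.\]
\end{cor*}

For $d = 4, 5, 6, 7$ these exponents are $7/3$, $5/2$, $17/5$, $7/2$, in place
of $3, 4, 5, 6$. In particular, $n^{d-1}$ is not the order of $s_d(n)$ for any
$d \geq 4$.

\subsection*{Sharpness}

Both inequalities of Theorem~\ref{main} are sharp up to the logarithmic factor
when $n$ has order $r^{d-1}$ (Proposition~\ref{sharp}). We do not know whether
they are sharp when $n$ has order $r$, which is the range used in
Corollary~\ref{growth}. Our estimate applies to the degree $d$ coefficient of
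an arbitrary diagonal form, whether or not it lies in $I^d$. In that
generality the exponent of $r$ cannot be less than $\lfloor d/2 \rfloor$
(Proposition~\ref{limit}). Any argument which goes below this value must
therefore use the vanishing of the coefficients of lower degree.

\section{Forms and exterior powers}

Write $V = K_m^\times/K_m^{\times 2}$ additively. It is an $\F_2$-vector space
of dimension $m$. Repeated application of Springer's theorem on complete
discretely valued fields gives a ring isomorphism $W(K_m) \cong \F_2[V]$,
taking the form $\langle a \rangle$ to the group element $[v]$, where $v$ is
the square class of $a$. It identifies $I(K_m)$ with the augmentation ideal.
See \cite[\S 2]{PST} or \cite[Section~3]{HOR}.

Choose any basis $x_1, \ldots, x_m$ of $V$, and put $b_i = 1 + [x_i]$. Then
$b_i^2 = 0$, and the products $b_T = \prod_{i \in T} b_i$ with $|T| \geq d$
form a basis of $I^d(K_m)$. Let $x_T = \bigwedge_{i \in T} x_i$. We have a
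linear map
\[e_d : I^d(K_m) \to \Lambda^d V,\]
with kernel $I^{d+1}(K_m)$, which sends $b_T$ to $x_T$ for $|T| = d$. If
$v = \sum_i v(i) x_i$, then
\begin{equation} \label{expansion}
[v] = \prod_{i=1}^m \big(1 + v(i) b_i\big)
= \sum_T \Big(\prod_{i \in T} v(i)\Big) b_T.
\end{equation}
Hence $e_d$ takes the Pfister form $\prod_{j=1}^d (1 + [v_j])$ to
$v_1 \wedge \cdots \wedge v_d$. In particular it is independent of the basis.

\begin{defn}
A \textit{symbol} in $\Lambda^d V$ is an element
$v_1 \wedge \cdots \wedge v_d$. The \textit{length} $\lambda(\theta)$ of
$\theta \in \Lambda^d V$ is the least number of symbols with sum $\theta$.
\end{defn}

Thus $\lambda$ is subadditive, and $\lambda_d(q) = \lambda(e_d(q))$.

\begin{notn}
Given a basis $x_i$ and a vector $v$, we write
\[\gamma_d(v) = \sum_{|T| = d} \Big(\prod_{i \in T} v(i)\Big) x_T.\]
For a set $J$ of indices, we write $v_J = \sum_{i \in J} v(i) x_i$.
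\end{notn}

\begin{lem} \label{coordinates}
Let $q \in I^d(K_m)$ be a diagonal form whose coefficients have square classes
$v_1, \ldots, v_n$. Then, for every choice of basis,
$e_d(q) = \sum_{s=1}^n \gamma_d(v_s)$.
\end{lem}
\begin{proof}
Sum \eqref{expansion} over $v_1, \ldots, v_n$, and take the terms with
$|T| = d$.
\end{proof}

\section{Branching patterns}

Throughout this section $d \geq 2$ and $M = 2^h$ with $h \geq 1$. A
\textit{dyadic interval} is a subset of $\{1, \ldots, M\}$ of the form
$\{a2^j + 1, \ldots, (a+1)2^j\}$, with $a, j \geq 0$ integers. Two dyadic
intervals are nested or disjoint, and one of length at least $2$ is the union
of two dyadic \textit{halves}.

\subsection{Patterns and their leaves}

\begin{defn}
For a $d$-element subset $T$ of $\{1, \ldots, M\}$, let $\mc B(T)$ be the set
of dyadic intervals of length at least $2$ both of whose halves meet $T$. A
\textit{pattern} is a set $\mc B$ of the form $\mc B(T)$. A \textit{leaf} of
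$\mc B$ is a half of a member of $\mc B$ which neither equals nor contains a
member of $\mc B$.
\end{defn}

\begin{lem} \label{patterns}
A pattern $\mc B$ has $d-1$ members and $d$ leaves, and the leaves are
pairwise disjoint. A $d$-element set $T'$ satisfies $\mc B(T') = \mc B$ if and
only if it consists of one point from each leaf.
\end{lem}
\begin{proof}
Write $\mc B = \mc B(T)$. To a member of $\mc B$ associate the last point of
$T$ in its left half and the first point of $T$ in its right half. These are
consecutive points of $T$, and the member is the smallest dyadic interval
containing both. Conversely, every pair of consecutive points arises in this
way from the smallest dyadic interval containing it. So $|\mc B| = d-1$. We
also see that a dyadic interval equals or contains a member of $\mc B$ exactly
when it has at least two points of $T$.

It follows that the leaves are the dyadic intervals which are maximal among
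those containing exactly one point of $T$. Each point of $T$ lies in exactly
one such interval. By maximality distinct leaves are not nested, so they are
disjoint. As the leaves depend only on $\mc B$, any $T'$ with
$\mc B(T') = \mc B$ consists of one point from each of them.

Conversely, let $T'$ consist of one point from each leaf, and let $J$ be a
dyadic interval of length at least $2$. If $J$ lies in a leaf, it belongs to
neither $\mc B(T)$ nor $\mc B(T')$. Otherwise each leaf meeting $J$ is
properly contained in $J$, and so lies in one of its halves. A half of $J$
then meets $T$ if and only if it contains a leaf, and the same is true of
$T'$. Hence $\mc B(T') = \mc B(T)$.
\end{proof}

The members of $\mc B$ which are minimal for inclusion are pairwise disjoint,
and both halves of each are leaves. Their number $c$ therefore satisfies
$1 \leq c \leq d/2$.

\begin{defn}
The \textit{type} of a pattern is the nondecreasing sequence
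$(k_1, \ldots, k_c)$ such that its minimal members have lengths
$2k_1, \ldots, 2k_c$.
\end{defn}

\begin{lem} \label{count}
For each $c$ there are at most $h^c$ types with $c$ entries. The number of
patterns of type $(k_1, \ldots, k_c)$ is at most
\[\frac{M^c}{k_1 \cdots k_c} \, (dh)^{d-1-c}.\]
\end{lem}
\begin{proof}
Each $k_j$ is one of $1, 2, \ldots, 2^{h-1}$, which gives the first assertion.
There are $M/(2k_j)$ dyadic intervals of length $2k_j$, so at most
$M^c/(k_1 \cdots k_c)$ choices for the minimal members. Each of the other
$d-1-c$ members contains a minimal one. A given dyadic interval is properly
contained in at most $h$ others, so there are at most $ch \leq dh$ choices for
each of these members.
\end{proof}

\subsection{The part of a class belonging to a pattern}

Let $U$ be an $\F_2$-vector space with basis $x_1, \ldots, x_M$. Fix
$v_1, \ldots, v_n \in U$, and put $\theta = \sum_s \gamma_d(v_s)$. For a
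pattern $\mc B$, let $\theta_{\mc B}$ be the sum of those monomials $x_T$
occurring in $\theta$ for which $\mc B(T) = \mc B$. Thus
$\theta = \sum_{\mc B} \theta_{\mc B}$.

\begin{lem} \label{two bounds}
Let $\mc B$ have leaves $J_1, \ldots, J_d$. Then for every index $i$,
\[\lambda(\theta_{\mc B}) \leq
\min\Big\{n, \ \prod_{j \neq i} |J_j| \Big\}.\]
\end{lem}
\begin{proof}
By Lemma~\ref{patterns} and multilinearity,
\[\theta_{\mc B} = \sum_{s=1}^n (v_s)_{J_1} \wedge \cdots \wedge (v_s)_{J_d},\]
which is a sum of $n$ symbols. On the other hand, we may group the monomials
of $\theta_{\mc B}$ according to their indices in the leaves other than $J_i$.
The sum of each group is the product of $d-1$ basis vectors with one vector
supported on $J_i$, and so is a symbol.
\end{proof}

\begin{lem} \label{interpolation}
Let $\mc B$ have type $(k_1, \ldots, k_c)$, and put $K = k_1 \cdots k_c$. Then
\[\lambda(\theta_{\mc B}) \leq K M^{\frac d2 - c} \, n^{\frac{d-2}{2d-2}}.\]
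If $d > 2c$, then also
\[\lambda(\theta_{\mc B}) \leq K M^{\frac{d-1}2 - c} \, n^{\frac 12}.\]
\end{lem}
\begin{proof}
We use the inequality $\min\{a, b\} \leq a^{1-\tau} b^\tau$, for $a, b > 0$
and $0 \leq \tau \leq 1$. The lengths of the $2c$ halves of the minimal
members have product $K^2$, and the other $d - 2c$ leaves have length at most
$M$. So the product $P$ of the lengths of all the leaves is at most
$K^2 M^{d-2c}$. Omitting a longest leaf in Lemma~\ref{two bounds}, and taking
$\tau = d/(2d-2)$, we find
\[\lambda(\theta_{\mc B}) \leq \min\big\{n, P^{\frac{d-1}d}\big\}
\leq n^{\frac{d-2}{2d-2}} P^{\frac 12},\]
which gives the first inequality.

If $d > 2c$, we may instead omit a leaf which is not a half of a minimal
member. This gives $\lambda(\theta_{\mc B}) \leq \min\{n, K^2 M^{d-2c-1}\}$,
and we take $\tau = 1/2$.
\end{proof}

\section{Bounding symbol length in terms of dimension}

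\begin{prop} \label{sum}
Let $d \geq 2$ and $M = 2^h \geq 2$, let $v_1, \ldots, v_n \in \F_2^M$, and
put $\theta = \sum_s \gamma_d(v_s)$. Then
\[\lambda(\theta) \leq d^d h^{d-1} M^{\frac d2} \, n^{\frac{d-2}{2d-2}}.\]
If $d$ is odd, then also
$\lambda(\theta) \leq d^d h^{d-1} M^{\frac{d-1}2} \, n^{\frac 12}$.
\end{prop}
\begin{proof}
Fix a type with $c$ entries, and multiply the number of patterns in
Lemma~\ref{count} by the first bound of Lemma~\ref{interpolation}. The factors
$K$ cancel, so the patterns of this type contribute at most
\[(dh)^{d-1-c} M^{\frac d2} \, n^{\frac{d-2}{2d-2}}\]
symbols in all. There are at most $h^c$ types for each $c$, and fewer than $d$
values of $c$. Summing gives the first inequality. If $d$ is odd, then
$d > 2c$ for every pattern, and the same computation applies with the second
bound of Lemma~\ref{interpolation}.
\end{proof}

\begin{thm} \label{main}
For each $d \geq 4$ there is a constant $C_d$ with the following property.
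Let $q = \langle a_1, \ldots, a_n \rangle \in I^d(K_m)$, and suppose that the
$a_i$ generate a subgroup of rank at most $r$ in $K_m^\times/K_m^{\times 2}$,
where $r \geq 1$. Then
\[\lambda_d(q) \leq C_d \, r^{\frac d2} \, n^{\frac{d-2}{2d-2}}
(\log 2r)^{d-1}.\]
If $d$ is odd, then also
\[\lambda_d(q) \leq C_d \, r^{\frac{d-1}2} \, n^{\frac 12} (\log 2r)^{d-1}.\]
\end{thm}
\begin{proof}
Let $V_0 \subset V$ be the span of the square classes $v_s$ of the $a_s$.
Choose a basis of $V_0$ and extend it to a basis of $V$. By
Lemma~\ref{coordinates}, $e_d(q) = \sum_s \gamma_d(v_s)$ lies in
$\Lambda^d V_0$. If $r = 1$ this space is zero, so assume that $r \geq 2$.

Choose $M = 2^h$ with $r \leq M < 2r$, and identify $V_0$, by means of its
basis, with a coordinate subspace of $\F_2^M$. Proposition~\ref{sum} expresses
$e_d(q)$ as a sum of symbols in $\Lambda^d \F_2^M$. The coordinate projection
onto $V_0$ fixes $e_d(q)$ and takes symbols to symbols, so we obtain an
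expression in $\Lambda^d V_0$ with no more terms. Since $M < 2r$ and
$h < \log 2r$, we may take $C_d = 2^{d/2} d^d$.
\end{proof}

\begin{cor} \label{growth}
For fixed $d \geq 4$ we have
$s_d(n) = O\big(n^{\kappa_d} (\log 2n)^{d-1}\big)$, where
\[\kappa_d = \frac d2 \ \text{ for $d$ odd}, \qquad
\kappa_d = \frac{d+1}2 - \frac 1{2d-2} \ \text{ for $d$ even}.\]
\end{cor}
\begin{proof}
Take $r = n$ in Theorem~\ref{main}, using the first inequality for even $d$
and the second for odd $d$.
\end{proof}

\section{Lower bounds}

We finish with the two statements on sharpness. Both are proved by standard
arguments from the theory of tensor rank: counting, and the rank of a
contraction map.

\begin{prop} \label{sharp}
For $m \geq d \geq 2$ there is a form $q \in I^d(K_m)$ with
\[\dim q \leq 2^d \binom m{d-1} \quad \text{and} \quad
\lambda_d(q) \geq \frac 1{dm} \binom md.\]
\end{prop}
\begin{proof}
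The space $\Lambda^d V$ has $2^{\binom md}$ elements, and at most $2^{dmN}$ of
them have length at most $N$. Hence some $\theta$ has length at least
$\binom md/(dm)$. Grouping the monomials of $\theta$ by their $d-1$ smallest
indices writes it as a sum of at most $\binom m{d-1}$ symbols. Let $q$ be the
orthogonal sum of the corresponding Pfister forms.
\end{proof}

For these forms we may take $r = m$, and $n = O(m^{d-1})$. Both upper bounds
in Theorem~\ref{main} are then $O\big(m^{d-1} (\log 2m)^{d-1}\big)$, while
$\lambda_d(q)$ is at least a positive constant times $m^{d-1}$.

\begin{prop} \label{limit}
Let $d \geq 2$, $c = \lfloor d/2 \rfloor$ and $r = c\ell + 1$, where
$\ell \geq 2$ is even. For $v = x_1 + \cdots + x_r \in \F_2^r$ we have
\[\lambda(\gamma_d(v)) \geq \ell^c \Big/ \binom dc.\]
\end{prop}
\begin{proof}
Put $U = \F_2^r$. Contraction with $\theta \in \Lambda^d U$ defines a linear
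map $\Lambda^c U^* \to \Lambda^{d-c} U$, depending linearly on $\theta$. For a
symbol its image lies in the $(d-c)$-th exterior power of a space of dimension
at most $d$. In general, then, its rank is at most
$\binom dc \lambda(\theta)$.

For $\theta = \gamma_d(v)$, the matrix entry indexed by a $c$-element set $A$
and a $(d-c)$-element set $B$ is $1$ if they are disjoint and $0$ otherwise.
Divide $\{1, \ldots, r-1\}$ into $c$ blocks of size $\ell$. Let $A$ run over
the sets consisting of one point from each block. Let $B$ run over the same
sets, with the point $r$ adjoined if $d$ is odd. The resulting submatrix is
the $c$-th Kronecker power of $1 + E$, where $E$ is the $\ell \times \ell$
matrix all of whose entries are $1$. As $\ell$ is even, $E^2 = 0$ and $1 + E$
is invertible. The rank is therefore at least $\ell^c$.
\end{proof}

The element $\gamma_d(v)$ is the degree $d$ coefficient of a one-dimensional
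form, which does not lie in $I^d$. So Proposition~\ref{limit} limits possible
improvements of Proposition~\ref{sum}, but it is not a lower bound for
$s_d(n)$.

\end{document}
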